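\documentclass[pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{How Many Macrostates Does Prediction Need?\\
Universal Costs of State Space Compression under Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causal states are the optimal macrostates when no predictive accuracy may be
lost, but their number can be arbitrarily large. We show that under detailed
balance any fixed tolerance caps the number of macrostates required. Given a
finite reversible Markov chain and $m$ bounded observables, we construct a
reversible model with $\exp[O((m/D)\log^4(m/D))]$ states that forecasts the
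observables with excess mean-square error at most $D$ at every lag. The bound
does not depend on the chain's size or spectrum, and no separation of time
scales is assumed. The exponent is optimal up to the logarithms. When the
macroscopic dynamic need not be in equilibrium, we find the worst-case coding
cost of one unit-variance observable with its sharp constant:
$2/(\pi^2D)+O(\log(1/D))$ nats. Without detailed balance no such bound exists.
\end{abstract}

\maketitle

\section{Introduction}

A protein, a magnet, or a glass has far more configurations than anyone can
list. Yet models with few states often predict what we measure in such systems.
The usual explanation is a separation of time scales: fast variables
equilibrate and leave a few slow ones. Many systems, though, relax over a broad
range of times with no gap anywhere. Must they have compact models too?

\emph{State space compression} (SSC), proposed by Wolpert, Grochow, Libby, and
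DeDeo \cite{Wolp14}, makes the question precise. One encodes the present
microstate as a macrostate, evolves the macrostate by its own dynamic, and reads
off forecasts of a target observable. Crutchfield, James, Marzen, and Varn
\cite{Crut14} responded that, when accuracy has priority over cost, the optimal
macrostates are the causal states of computational mechanics. They identified
predictive rate-distortion theory (PRD) as the setting for lossy versions, and
they objected that SSC offered no way to construct its macrostates.

This settles the zero-distortion end of the trade-off. It leaves open what a
given positive distortion costs, and whether the compressed variable can be
given a consistent dynamic of its own. Here, we answer both questions for
systems that obey detailed balance. We give a construction that applies to every
such system, and we show that its worst-case cost is nearly the best possible.

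We first recall what is known about reducing Markov models and then state the
results. Next, we build macrostates for a single band of time scales, stack many
bands into one model, and choose where the bands meet. After that we turn to
lower bounds and the sharp coding cost. We close with the scope of the results
and what they leave open.

\section{Reducing Markov Models of Complex Processes}

One line of work begins with prediction. Causal states group the histories that
have the same conditional future \cite{Crut89}. They are the minimal sufficient
statistic for prediction \cite{Shal01}, and PRD recovers them as distortion
vanishes \cite{Stil10,Marz14}. At small distortion, the number of features
needed is governed by the fractal dimension of the process's predictive states
\cite{Marz17}. For a hidden Markov model, a window of the past whose length is
logarithmic in the number of hidden states predicts the next symbol well on
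average \cite{Shar18}. These bounds all depend on the process.

A second line begins with the dynamic. Exact aggregation requires lumpability
\cite{Keme60}, and approximate aggregation has traditionally relied on weak
coupling between groups of states \cite{Simo61}. Sarich, No\'e, and Sch\"utte
bounded the error of a Markov state model using the spectrum and the projection
error of the dominant eigenvectors \cite{Sari10}. Hilder and Sharma used
logarithmic Sobolev inequalities \cite{Hild22}. Recently, Aznagulov counted the
states needed to realize two prescribed relaxation modes exactly \cite{Azna26}.

The closest result is that of Fornace and Lindsey \cite{Forn25}. They compress
any reversible chain to a Markov chain on selected states, without assuming a
gap. Their error at lag $t$ is bounded by a multiple of $\eps_*/t$, where
$\eps_*$ is the error of a low-rank approximation to the generator's
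pseudoinverse. This controls all observables at once. For that reason it says
nothing at short lags, and the number of states required grows with the number
of slow modes.

We fix the observables, as SSC does. In return, we obtain accuracy at all lags
with a number of states that does not depend on the chain. To our knowledge, no
bound of this kind was known. Its nearest relative in spirit is the weak
regularity lemma for dense graphs \cite{Frie99}.

\section{Microstates, Macrostates, and Forecasts}

Let $X_t$ be a stationary, irreducible, continuous-time Markov chain on a finite
set, reversible with respect to its stationary law $\mu$. Write its generator as
$-L$, so that $L$ is self-adjoint and nonnegative on $L^2(\mu)$. The target is a
function $f$ of the microstate with values in $\mathbb{R}^m$. Operators act on
each coordinate, $|\cdot|$ is the Euclidean norm, and $\|h\|^2=\E|h(X_0)|^2$.
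The best forecast at lag $t$ is
\[
 u_t(x)=\E[f(X_t)\mid X_0=x]=(e^{-tL}f)(x).
\]

A \emph{compression} consists of a finite set $\cY$ of macrostates, a possibly
stochastic encoder from $X_0$ to $Y_0\in\cY$, a Markov generator $-\cL$ on
$\cY$, and a readout $g:\cY\to\mathbb{R}^m$. The microstate is consulted only
once. The \emph{distortion} is
\[
 \Delta=\sup_{t\ge0}\ \E\,\bigl|u_t(X_0)-(e^{-t\cL}g)(Y_0)\bigr|^2 .
\]
This is the largest amount, over all lags, by which the model's mean-square
error in predicting $f(X_t)$ exceeds that of the best forecast. It therefore
bounds the excess error under every normalized weighting of lags.

We call a compression an \emph{equilibrium model} if $\cL$ is irreducible, $\cL$
is reversible with respect to the law of $Y_0$, and
$g(y)=\E[f(X_0)\mid Y_0=y]$. Such a model inherits detailed balance and has the
correct coarse-grained equilibrium.

Logarithms are natural unless marked, and $C$ and $c$ denote positive absolute
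constants.

\begin{theorem}\label{thm:states}
There is an absolute constant $D_0>0$ such that the following hold for all
$m\ge1$ and $0<D\le D_0$.
\begin{enumerate}
\item[(a)] Every reversible chain and target with $|f|\le1$ have an equilibrium
model with $\Delta\le D$ and
\[
 \log|\cY|\le C\,\frac mD\,\log^4\frac mD .
\]
\item[(b)] They also have an equilibrium model with $\Delta\le D$ whose encoder
is deterministic and for which $\log|\cY|\le CmD^{-2}\log^4(m/D)$.
\item[(c)] For some reversible chain and target with $|f|\le1$, every
compression with $\Delta\le D$ has $\log|\cY|\ge I[X_0;Y_0]\ge cm/D$.
\end{enumerate}
\end{theorem}

For example, $f(x)$ may be the distribution of an $m$-valued noisy measurement
of $x$. The model's forecasts are then probability vectors, and $\Delta$ is the
excess Brier score. In general, an equilibrium model with $\Delta\le D$ also
reproduces the autocorrelation $\E[f(X_0)\cdot f(X_t)]$ to within $\sqrt D$ at
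every lag. Indeed, its own autocorrelation equals
$\E[f(X_0)\cdot(e^{-t\cL}g)(Y_0)]$.

PRD charges the mutual information $I[X_0;Y_0]$ for a compression, while SSC's
coding cost is the entropy $H[Y_0]$. Let $R_I(D)$ and $R_H(D)$ be the worst
cases of these costs. That is, take the infimum of the cost over all
compressions with $\Delta\le D$, and then the supremum over reversible chains
and scalar targets of variance at most one.

\begin{theorem}\label{thm:cost}
As $D\to0$, both $R_I(D)$ and $R_H(D)$ equal
\[
 \frac{2}{\pi^2D}+O\Bigl(\log\frac1D\Bigr).
\]
\end{theorem}

At zero distortion there is no such cap. If $f$ is one-to-one, every microstate
is its own causal state, and the statistical complexity $H[X_0]$ can be as large
as we like.

\section{Macrostates for One Band of Time Scales}

We begin the proof of Theorem~\ref{thm:states}(a,b). Set
\[
 \eps=D/m,\qquad \Lambda=\eps^{-28},
\]
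and take $D_0$ small enough for the numerical inequalities below. Note that
$m\le1/\eps$. We will obtain $\Delta\le CD$, which suffices after rescaling $D$.

The first lemma finds a partition that supports accurate forecasts over a band
of lags and that is rarely exited on much shorter times. The tools are standard:
randomly shifted grids \cite{Aror98}, the energy estimate for Galerkin
approximation \cite{Thom06}, and the forward--backward martingale decomposition
\cite{Lyon88,Naor06}.

\begin{lemma}\label{lem:band}
Let $-B$ be a Markov generator reversible with respect to $\mu$, possibly
reducible. Given $0<\alpha\le\beta$, put
\[
 \tau=\eps^2\alpha,\qquad A=(\Id-e^{-\tau B})/\tau,\qquad
 n=\lceil\log_2(\beta/\tau)\rceil,
\]
and suppose $n+1\le\eps^{-2}$. Then there is a partition $\cP$ of the
microstates such that:
\begin{enumerate}
\item[(i)] $\log|\cP|\le Cmn^2\log^2(1/\eps)$.
\item[(ii)] The stationary chain generated by $-B$ leaves its initial cell
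during $[0,\alpha/\Lambda]$ with probability at most $\eps^3$.
\item[(iii)] If $\Pi$ is conditional expectation onto any refinement of $\cP$,
and $A'=\Pi A\Pi$, then
$\|e^{-tA'}\Pi f-e^{-tB}f\|\le7\eps$ for all $t\in[\alpha,\beta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=\lceil3\log_2(1/\eps)\rceil$, so that $2^{-r}\le\eps^3$ and
$r+1\le1/\eps$. With $\tilde f=e^{-\tau B}f$, $t_k=2^k\tau$, and the Poisson
weights $p_i(s)=e^{-s}s^i/i!$, define
\[
 \varphi_{k,i}=p_i(t_kA)\tilde f .
\]
For $0\le k\le n$ and $0\le i\le r$, quantize each of the $m$ coordinates of
$\varphi_{k,i}$ on a shifted grid of mesh
\[
 \delta_k=\eps^4\,2^{-k/2}m^{-1/2}.
\]
Let $\cP$ group the microstates on which all quantized values agree. The shifts
are chosen below.

\emph{Size.} In the supremum norm, $e^{-tA}$ is a contraction and $A$ has norm
at most $2/\tau$. So each quantized coordinate is bounded by $2^{(n+1)r}$ and
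meets at most $e^{Cnr}$ grid intervals. There are $m(n+1)(r+1)$ such
coordinates, which gives (i).

\emph{Exit probability.} Let $Z_s$ be the stationary chain generated by $-B$ and
let $\varphi$ be a scalar function. Let $M$ be the martingale
$M_s=\varphi(Z_s)-\varphi(Z_0)+\int_0^sB\varphi(Z_{s'})\,ds'$, and let $M^*$ be
the same martingale for the chain reversed on $[0,T]$. For each $s\le T$, almost
surely,
\[
 2[\varphi(Z_s)-\varphi(Z_0)]=M_s-M^*_T+M^*_{T-s}.
\]
Both martingales have terminal second moment
$2T\langle\varphi,B\varphi\rangle$. Doob's inequality then gives
\begin{equation}\label{eq:max}
 \E\sup_{s\le T}|\varphi(Z_s)-\varphi(Z_0)|
 \le4\sqrt{T\langle\varphi,B\varphi\rangle}.
\end{equation}

An eigenvalue $\lambda$ of $B$ corresponds to the eigenvalue
$a=(1-e^{-\tau\lambda})/\tau$ of $A$, and $\lambda e^{-\tau\lambda}\le a$.
Hence
\[
 \lambda e^{-2\tau\lambda}p_i(t_ka)^2\le a\,p_i(t_ka)
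 =\frac{i+1}{t_k}\,p_{i+1}(t_ka)\le\frac{r+1}{t_k}.
\]
So each coordinate $\varphi$ of $\varphi_{k,i}$ has
$\langle\varphi,B\varphi\rangle\le(r+1)/t_k$.

Now draw the shifts uniformly at random. A grid of mesh $\delta$ splits a set of
diameter $d$ with probability at most $d/\delta$. Take $T=\alpha/\Lambda$ in
Eq.~\eqref{eq:max} and sum over the coordinates. The exit probability, averaged
over shifts, is at most
\[
 8\,m^{3/2}(n+1)(r+1)^{3/2}\eps^{-4}\sqrt{T/\tau}
 \le8\eps^{-10}\Lambda^{-1/2}=8\eps^4\le\eps^3 .
\]
Some choice of shifts therefore satisfies (ii).

\emph{Accuracy.} Let $w_t=e^{-tA}\tilde f$. Split $[0,t_n]$ into the intervals
$J_0=[0,\tau]$ and $J_k=[t_k/2,t_k]$ for $1\le k\le n$. On $J_k$, with
$\theta=1-t/t_k$, we have $w_t=\sum_{i\ge0}\theta^i\varphi_{k,i}$. Let
$\tilde w_t$ be the sum over $i\le r$. Because
$A\varphi_{k,i}=(i+1)\varphi_{k,i+1}/t_k$, its residual telescopes:
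\[
 \rho_t:=\partial_t\tilde w_t+A\tilde w_t
 =(r+1)\,\theta^r\varphi_{k,r+1}/t_k .
\]
We claim that, on $J_k$,
\begin{equation}\label{eq:three}
 \|w_t-\tilde w_t\|\le\eps^3,\qquad
 \int_{J_k}\|\rho_t\|\,dt\le\eps^3,\qquad
 \|\tilde w_t-\Pi\tilde w_t\|\le\eps^32^{-k/2}.
\end{equation}
For $k\ge1$, the first two bounds follow from $\theta\le1/2$ and
$\sum_ip_i=1$. For $k=0$, they follow from $0\le\tau A\le\Id$ and
$\sum_{i>r}p_i(s)\le1/(r+1)!\le2^{-r}$ for $s\le1$. The third holds because each
of the $r+1$ terms of $\tilde w_t$ varies by at most $\eps^42^{-k/2}$ within a
cell.

Let $s$ be the left end of $J_k$. The error
$q_t=e^{-(t-s)A'}\Pi\tilde w_s-\Pi\tilde w_t$ starts at zero and obeys
\[
 \partial_tq_t=-A'q_t+\Pi Ah_t-\Pi\rho_t,\qquad
 h_t=\tilde w_t-\Pi\tilde w_t .
\]
The source $\Pi\rho_t$ contributes at most $\eps^3$ to $\|q_t\|$. The response
$\hat q_t$ to the other source lies in the range of $\Pi$, so
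\[
 \partial_t\|\hat q_t\|^2
 =-2\langle\hat q_t,A\hat q_t\rangle+2\langle\hat q_t,Ah_t\rangle
 \le\tfrac12\langle h_t,Ah_t\rangle\le\frac{\|h_t\|^2}{2\tau}.
\]
Since $J_k$ has length at most $2^k\tau$, Eq.~\eqref{eq:three} gives
$\|\hat q_t\|\le\eps^3$. Replacing $\tilde w$ by $w$ at both ends, we obtain
$\|e^{-(t-s)A'}\Pi w_s-\Pi w_t\|\le4\eps^3$ on $J_k$. The semigroup $e^{-tA'}$
contracts, so these errors at most add over the $n+1\le\eps^{-2}$ intervals.
Also $\|w_t-\Pi w_t\|\le2\eps^3$. Thus
\begin{equation}\label{eq:gal}
 \|e^{-tA'}\Pi\tilde f-w_t\|\le5\eps\qquad(0\le t\le\beta).
\end{equation}

It remains to undo the smoothing of $f$ and the replacement of $B$ by $A$. Let
$t\ge\alpha$, so that $\tau/t\le\eps^2$. We have $f-\tilde f=\tau Af$ and
$\|A^{1/2}f\|\le\tau^{-1/2}$. In operator norm,
$\|e^{-tA'}\Pi A^{1/2}\|^2=\|A'e^{-2tA'}\|\le1/t$. Therefore
\begin{equation}\label{eq:smooth}
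 \|e^{-tA'}\Pi(f-\tilde f)\|\le\sqrt{\tau/t}\le\eps .
\end{equation}
Finally, the elementary bounds $0\le\lambda-a\le\tau\lambda^2/2$ and
$\lambda^2e^{-\tau\lambda}\le a^2$ give
\[
 -\tau\lambda e^{-t\lambda}\le e^{-ta-\tau\lambda}-e^{-t\lambda}
 \le\tfrac12\,t\tau a^2e^{-ta}.
\]
Both outer terms have magnitude at most $\tau/t$, so
$\|w_t-e^{-tB}f\|\le\eps^2$. Together with Eqs.~\eqref{eq:gal} and
\eqref{eq:smooth}, this proves (iii).
\end{proof}

\section{Stacking the Bands}

One band is not enough, since its cost grows with $\log(\beta/\alpha)$ and the
chain's time scales can span any range. Simply adding the generators of several
bands fails too: a small leak between slow macrostates, repeated at a fast rate,
erases them. We therefore forbid each level from changing the macrostates of the
slower ones. This makes the levels commute.

\begin{lemma}\label{lem:stack}
Let $[\alpha_j,\beta_j]$, for $1\le j\le J\le1/\eps$, be bands that satisfy the
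hypothesis of Lemma~\ref{lem:band}, with parameters $\tau_j$ and $n_j$. Suppose
$\alpha_{j+1}\ge\Lambda\beta_j$. Then there is an equilibrium model with a
deterministic encoder and
\[
 \log|\cY|\le Cm\log^2(1/\eps)\sum_jn_j^2 ,
\]
whose forecast $z_t$, viewed as a function of the microstate, satisfies
$\|z_t-u_t\|\le11\eps$ for every $t$ in every band.
\end{lemma}

\begin{proof}
We work from the slowest band to the fastest. Let $\cP_{J+1}$ be the trivial
partition. Given $\cP_{j+1}$, obtain $B_j$ from $L$ by suppressing all jumps
between different cells of $\cP_{j+1}$. This preserves detailed balance. Apply
Lemma~\ref{lem:band} to $B_j$ and the $j$th band, and let $\cP_j$ be the common
refinement of the resulting partition and $\cP_{j+1}$. Write $\Pi_j$ for
conditional expectation onto $\cP_j$, and set
\[
 G_j=\Pi_je^{-\tau_jB_j}\Pi_j,\qquad
 \cL=\sum_{j=1}^J\frac{\Id-G_j}{\tau_j}.
\]
Each $G_j$ is a $\mu$-reversible stochastic matrix with $0\le G_j\le\Id$, and
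its range consists of functions constant on the cells of $\cP_1$. So $-\cL$
restricts to a Markov generator on those cells, reversible with respect to their
masses. It is irreducible because $B_J=L$ makes all entries of $G_J$ positive.
Take $\cY=\cP_1$ and $g=\Pi_1f$, so that $z_t=e^{-t\cL}\Pi_1f$. The size bound
follows from Lemma~\ref{lem:band}(i).

For $i<j$, the matrix $G_i$ fixes every function in the range of $\Pi_j$. Hence
$G_iG_j=G_j$ and, taking adjoints, $G_jG_i=G_j$. So $e^{-t\cL}$ is a product of
commuting contractions, one for each level. Fix $t\in[\alpha_j,\beta_j]$. The
product over the slower levels differs from the identity by at most
$\sum_{k>j}t/\tau_k\le2/(\Lambda\eps^2)\le\eps$. Level $j$ sends $\Pi_1f$ to
\[
 e^{-tA_j'}\Pi_jf+e^{-t/\tau_j}(\Pi_1-\Pi_j)f ,
\]
where $A_j'$ is the operator of Lemma~\ref{lem:band}(iii). The second term has
norm at most $e^{-1/\eps^2}\le\eps$, and the faster levels fix the first term.
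By Lemma~\ref{lem:band}(iii),
\[
 \|z_t-e^{-tB_j}f\|\le9\eps .
\]

To compare $B_j$ with $L$, couple their chains so that they agree until $X$
first leaves its cell of $\cP_{j+1}$. Let $\kappa_j$ be the probability that $X$
leaves its cell of $\cP_j$ by time $\alpha_j/\Lambda$, with $\kappa_{J+1}=0$.
The coupling and Lemma~\ref{lem:band}(ii) give
$\kappa_j\le\kappa_{j+1}+\eps^3$. So $\kappa_j\le\eps^2$ for all $j$. For $j<J$
we have $t\le\alpha_{j+1}/\Lambda$, and the coupling and $|f|\le1$ give
$\|e^{-tB_j}f-u_t\|\le2\sqrt{\kappa_{j+1}}\le2\eps$. For $j=J$ this difference
is zero.
\end{proof}

\section{Where to Cut}

Lemma~\ref{lem:stack} is silent in the gaps between bands. Detailed balance
helps here: a forecast can move only as far as its loss of variance allows. Let
$y_t=e^{-tS}y_0$ with $S$ self-adjoint and nonnegative. Expanding in
eigenvectors shows that
\begin{equation}\label{eq:interp}
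 \|y_s-y_t\|^2\le\|y_a\|^2-\|y_b\|^2
 \qquad(0\le a\le s,t\le b\le\infty).
\end{equation}
This applies to both $u_t$ and $z_t$.

\begin{proof}[Proof of Theorem~\ref{thm:states}(a,b)]
Let $F(t)=\|u_t\|^2-|\E f|^2$ be the variance of the best forecast. If
$F(0)\le2D$, a single macrostate suffices. Otherwise $F$ decreases continuously
and strictly from $F(0)\le1$ to $0$. Define $a_0>0$ by $F(a_0)=F(0)-D$. As long
as $F(a_k)>D$, let $a_{k+1}$ be the least $t\ge\Lambda a_k$ with
$F(a_k)-F(t)\ge D$. This ends at some $a_N$ with $F(a_N)\le D$.

Call $(a_k,a_{k+1})$ step $k$, and let $d_k=F(a_k)-F(a_{k+1})$ be its drop. Then
\[
 d_k\ge D,\qquad \sum_kd_k\le1-D,\qquad N+1\le1/D .
\]
Moreover, $a_{k+1}=\Lambda a_k$ whenever $d_k>D$.

A \emph{cut set} $\cC$ is a set of steps that includes every step with $d_k=D$.
Removing these steps from $[a_0,a_N]$ leaves at most $N+1$ closed bands, some
possibly single points. Consecutive bands are separated by a factor of at least
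$\Lambda$. A band made of $\ell_j$ steps has $\beta_j/\alpha_j=\Lambda^{\ell_j}$,
so $n_j\le C(\ell_j+1)\log(1/\eps)$. Since $\sum_j(\ell_j+1)=N+1\le1/\eps$, the
hypotheses of Lemma~\ref{lem:stack} hold. It gives a model with
\begin{equation}\label{eq:size}
 \log|\cY|\le Cm\log^4(1/\eps)\sum_j(\ell_j+1)^2 .
\end{equation}

Consider a gap with ends $a$ and $b$. It is a removed step, or $[0,a_0)$, or
$(a_N,\infty)$. At the end of a band, $\|z\|^2$ and $\|u\|^2$ differ by at most
$22\eps$. Also $\|z_0\|\le\|u_0\|$ and $z_\infty=u_\infty=\E f$. So, with
$d=F(a)-F(b)$, we have $\|z_a\|^2-\|z_b\|^2\le d+44\eps$. At least one end of
the gap lies in a band. Comparing with that end and using
Eq.~\eqref{eq:interp}, we find that throughout the gap
\[
 \|z_t-u_t\|\le\sqrt{d+44\eps}+11\eps+\sqrt d .
\]
The squared error is thus at most $Cd_k$ in a removed step $k$, and at most $CD$
at all other lags.

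For part (b), cut only the steps with $d_k=D$. Then $\Delta\le CD$, and the sum
in Eq.~\eqref{eq:size} is at most $D^{-2}$.

For part (a), we also cut steps with large drops, but only rarely, using
systematic sampling \cite{Mado49}. Lay consecutive half-open intervals of
lengths $D/d_k\le1$ along a line. Draw $\zeta$ uniformly from $[0,1)$, and cut
step $k$ when its interval meets $\zeta+\mathbb{Z}$. Step $k$ is cut with
probability $D/d_k$. So at every lag the squared error, averaged over $\cC$, is
at most $CD$.

The steps of one band occupy an interval that misses $\zeta+\mathbb{Z}$ and so
has length less than one. By the Cauchy--Schwarz inequality, summing over the
steps of band $j$,
\[
 \ell_j^2\le\Bigl(\sum_k\frac D{d_k}\Bigr)\Bigl(\sum_k\frac{d_k}D\Bigr)
 \le\sum_k\frac{d_k}D .
\]
Hence $\sum_j(\ell_j+1)^2\le4/D$ for every outcome. At most $N+1$ cut sets occur
with positive probability, since $\cC$ changes only when $\zeta$ crosses one of
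the $N+1$ interval endpoints modulo one.

Let the encoder draw $\cC$ independently of $X_0$ and output $\cC$ together with
the cell of $X_0$ in the model for $\cC$. The macroscopic dynamic keeps $\cC$
fixed and runs that model. This compression has $\Delta\le CD$ and, by
Eq.~\eqref{eq:size}, the size claimed in (a). It has every property of an
equilibrium model except irreducibility. To restore that, redraw the whole
macrostate from its stationary law at a small rate $\eta$. The forecast becomes
$e^{-\eta t}z_t+(1-e^{-\eta t})\E f$. Since $z_t\to\E f$ for every cut set, the
change tends to zero uniformly in $t$ as $\eta\to0$.
\end{proof}

\section{Coding Cost}

The hardest systems to compress are hierarchical. Let the microstate consist of
independent finite-valued components $x_1,\dots,x_M$, and redraw $x_i$ from its
law at rate $K^i$. This chain is irreducible and reversible. Consider the lag
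$T_j=K^{-j-1/2}$ with $K$ large. With high probability, the first $j$ components
have not been redrawn by then and all the others have. So
\begin{equation}\label{eq:hier}
 u_{T_j}\longrightarrow\E[f\mid x_1,\dots,x_j]
 \qquad(K\to\infty,\quad 0\le j\le M).
\end{equation}
A model that is accurate at all lags must therefore encode a martingale path.

\begin{proof}[Proof of Theorem~\ref{thm:states}(c)]
Take $M=\lfloor1/(720D)\rfloor$, and let each $x_i$ consist of $m$ independent
fair signs $x_i^l$. Let $S^l_j$ be the walk $M^{-1/2}\sum_{i\le j}x_i^l$,
stopped when its magnitude first reaches $2$. Then $|S_j^l|\le3$, and by
Kolmogorov's inequality each walk stops with probability at most $1/4$. Put
$f^l=S^l_M/(3\sqrt m)$, so that $|f|\le1$.

Fix $K$ large. By Eq.~\eqref{eq:hier}, any compression with $\Delta\le D$
provides functions $\hat S^l_j$ of $Y_0$ with
$m^{-1}\sum_l\E(S^l_j-\hat S^l_j)^2\le18D$ for every $j$. Guess $x^l_j$ to be
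the sign of $\hat S^l_j-\hat S^l_{j-1}$. Unless the walk has stopped, a wrong
guess requires an error of at least $M^{-1/2}$ in this increment. By Markov's
inequality, the average error probability is at most $1/4+72MD\le0.35$. The
signs are independent, so Fano's inequality and concavity of the binary entropy
$h$ give
\[
 I[X_0;Y_0]\ge mM\,[\log2-h(0.35)]\ge cm/D .\qedhere
\]
\end{proof}

The constant $2/\pi^2$ in Theorem~\ref{thm:cost} is that of the Wiener process's
rate-distortion function \cite{Berg70}. It appears because every reversible
forecast curve, after a change of clock, has covariance dominated by that of
Brownian motion. This is a second-moment counterpart of Rota's representation of
reversible semigroups by martingales \cite{Rota62}, and we prove it directly.

We also need the strong functional representation lemma of Li and El Gamal
\cite{Li18}. If $I[X;V]<\infty$, there is a random variable $Z$, independent of
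$X$, such that $V$ can be realized as a function of $(X,Z)$ and, in bits,
$H[V|Z]\le I[X;V]+\log_2(I[X;V]+1)+4$.

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Since $R_I\le R_H$, it suffices to bound $R_H$ from above and $R_I$ from below.

\emph{Change of clock.} By shifting and scaling, assume that $f$ has mean zero
and variance one. Decompose $f=\sum_{\lambda>0}f_\lambda$ into eigenfunctions of
$L$. The autocorrelation $\gamma(t)=\sum_\lambda\|f_\lambda\|^2e^{-\lambda t}$
decreases strictly from $1$ to $0$. Define a random function on $[0,1]$ by
$U(\gamma(t))=u_t(X_0)$ and $U(0)=0$. Its derivative
$\xi=(Lu_t)(X_0)/|\gamma'(t)|$ is bounded. For any deterministic
$h\in L^2[0,1]$, orthogonality and Jensen's inequality give
\begin{equation}\label{eq:white}
 \E\Bigl(\int_0^1h\,\xi\,dv\Bigr)^2
 =\sum_\lambda\|f_\lambda\|^2
  \Bigl(\int_0^\infty h(\gamma(t))\,\lambda e^{-\lambda t}dt\Bigr)^2
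 \le\int_0^\infty h(\gamma(t))^2|\gamma'(t)|\,dt=\int_0^1h^2\,dv .
\end{equation}
In particular, $\E[U(v)-U(v')]^2\le|v-v'|$.

\emph{A Gaussian encoder.} Let $\xi_k^c$ and $\xi_k^s$ be the coefficients of
$\xi$ along $\sqrt2\cos2\pi kv$ and $\sqrt2\sin2\pi kv$. The function
$U(v)-vU(1)$ is Lipschitz and vanishes at both ends. Its Fourier series gives
\[
 U(v)=vU(1)+\bar U+\sum_{k\ge1}\frac{\sqrt2}{2\pi k}
 \bigl(\xi^c_k\sin2\pi kv-\xi^s_k\cos2\pi kv\bigr),
 \qquad \bar U=\int_0^1(\tfrac12-v)\,\xi\,dv .
\]
Put $n=\lceil1/(\pi^2D)\rceil+30$ and $s_k=\min(1,k^2/n^2)$. Replace each
coefficient $\xi_k$ by $(1-s_k)\xi_k$ plus independent Gaussian noise of
variance $s_k(1-s_k)$. Add independent Gaussian noise of variance $n^{-2}$ to
each of $U(1)$ and $\bar U$. Only finitely many terms remain. Call the resulting
function $V$. By Eq.~\eqref{eq:white}, for every $v$,
\[
 \E[U(v)-V(v)]^2
 \le\sum_{k\ge1}\frac{s_k^2+s_k(1-s_k)}{2\pi^2k^2}+\frac2{n^2}
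 \le\frac1{\pi^2n}+\frac2{n^2}\le D-\frac1{n^2}.
\]
The last step uses $D-1/(\pi^2n)\ge30/(\pi^2n^2)$. Each transmitted quantity has
second moment at most one. The capacity bound for parallel Gaussian channels
\cite{Cove06} then gives
\[
 I[X_0;V]\le2\sum_{k=1}^n\log\frac nk+\log(1+n^2)\le2n+\log(1+n^2).
\]

\emph{Finitely many macrostates.} Apply the representation lemma to $(X_0,V)$,
and put $M=16n^4$. For each value $z$ of $Z$, record $H[V|Z=z]$ and the
conditional mean-square errors at the $M+1$ points $j/M$. By Carath\'eodory's
theorem, we may replace $Z$ by a variable with at most $M+3$ values without
changing the means of these $M+2$ quantities. The pair $(Z,V)$ now takes
finitely many values, and
\[
 H[Z,V]\le2n+O(\log n)=\frac2{\pi^2D}+O\Bigl(\log\frac1D\Bigr).
\]

\emph{The dynamic.} Let the macrostate be $(Z,V,N_t)$, where $N_t$ is a Poisson
counter of rate $\nu$ that starts at zero and stops at $N_{\max}$. The counter
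adds nothing to $H[Y_0]$. The readout is $V$ at the grid point nearest
$\gamma(N_t/\nu)$. Since $\gamma$ is Lipschitz and tends to zero, we can take
$\nu$ and $N_{\max}/\nu$ so large that
$\E|\gamma(N_t/\nu)-\gamma(t)|\le1/M$ for all $t$. By Minkowski's and Jensen's
inequalities, the root-mean-square error at every lag is at most
\[
 \sqrt{D-n^{-2}}+\sqrt{2/M}\le\sqrt D .
\]
This proves the upper bound.

\emph{Lower bound.} Put $b=2/(\pi^2D)$ and now take any integer $M\ge b^2$. Let
$\chi_1,\dots,\chi_M$ be independent centered Gaussians of variance $1/M$. Let
$x_i$ be the conditional mean of $\chi_i$ given a fine finite quantization of
$\chi_i$, and put $f=\sum_ix_i$. This target has variance at most one. Choose
the quantization fine enough and $K$ large enough. By Eq.~\eqref{eq:hier}, any
compression with $\Delta\le D$ then estimates each
$W_j=\sum_{i\le j}\chi_i$ from $Y_0$ with mean-square error at most $D+D^2$.
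Also $I[X_0;Y_0]\ge I[W;Y_0]$, by data processing.

The vector $W/\sqrt M$ is thus estimated with total mean-square error at most
$D+D^2$. Its covariance matrix $\min(i,j)/M^2$ has eigenvalues
\[
 \Bigl[4M^2\sin^2\frac{(2k-1)\pi}{4M+2}\Bigr]^{-1}\ge\frac1{\pi^2k^2},
 \qquad1\le k\le M .
\]
Estimating a Gaussian of variance $\sigma^2$ with error $d$ requires information
at least $\frac12\log^+(\sigma^2/d)$ \cite{Cove06}. For any $\vartheta>0$,
minimizing over $d$ shows that
\[
 \tfrac12\log^+\frac{\sigma^2}{d}+\frac d{2\vartheta}
 \ge\psi\Bigl(\frac{\sigma^2}{\vartheta}\Bigr),\qquad
 \psi(x)=\begin{cases}x/2,&x\le1,\\(1+\log x)/2,&x>1.\end{cases}
\]
Take $\vartheta=(\pi b)^{-2}$ and sum over the independent principal components
of $W/\sqrt M$. This gives
\[
 I[X_0;Y_0]\ge\sum_{k=1}^M\psi(b^2/k^2)-\tfrac12\pi^2b^2(D+D^2).
\]
Since $\int_0^\infty\psi(b^2/x^2)\,dx=2b$, comparison with the integral shows
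that the sum is at least $2b-\log b-2$. The subtracted term equals $b+2/\pi^2$.
Hence $R_I(D)\ge b-\log b-3$.
\end{proof}

\section{Generality}

Reference~\cite{Crut14} stresses that microstates are seldom observed and that
the observed process is typically not Markovian. The upper bound in
Theorem~\ref{thm:cost} survives this. Suppose the encoder sees only the past of
the signal $f(X_t)$, and distortion is measured against the best forecast from
that past. By the Markov property, $U$ is replaced by its conditional
expectation given the past. This preserves Eq.~\eqref{eq:white}, by Jensen's
inequality. The rest of the proof is unchanged, except that $\cY$ may be
countable. The encoder depends on the past only through its forecasts, and so
only through its causal state. Thus, the causal states of any such hidden
reversible process admit a coarse-graining that costs at most
$2/(\pi^2D)+O(\log(1/D))$ nats, whatever its Markov order or statistical
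complexity.

Detailed balance, however, cannot simply be dropped. Let the microstate be a
string of fair signs $\sigma_0,\dots,\sigma_{M-1}$ together with a pointer $p$
on a ring of $MK$ sites. Advance the pointer by one site at rate $K$, and redraw
the whole string at rate $1/K$. Let $f=\sigma_{\lfloor p/K\rfloor}$, with
indices taken modulo $M$. By an integer lag $j<M$, the pointer has typically
advanced $jK+O(\sqrt{jK})$ sites. So
$\|u_j-\sigma_{\lfloor p/K\rfloor+j}\|\to0$ as $K\to\infty$. These $M$ signs are
independent and fair. Estimating one of them with mean-square error bounded away
from one requires a fixed positive amount of information. For any $D<1$ and $K$
large, every compression with $\Delta\le D$ therefore has $I[X_0;Y_0]$ at least
proportional to $M$, and $M$ is arbitrary.

\section{The Fine Print}

Our distortion concerns the expected value of the target at each lag. It does
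not concern the joint law of the entire future, which is what causal states
retain. Nor do we claim that the coarse-grained trajectory is itself Markovian.
The claim is that a small Markov chain, initialized once, forecasts nearly as
well as the full system. The construction uses the microscopic generator, and we
have not addressed running time or inference from data. Its constants were
chosen for ease of proof.

Two gaps remain. For equilibrium models, the upper and lower bounds on
$\log|\cY|$ differ by a factor of $\log^4(m/D)$. For deterministic partitions,
the optimal power of $1/D$ lies between one and two.

Within these limits, the opening question has a definite answer. A system in
detailed balance needs no gap in its time scales to have a predictive model of
bounded size. The tolerance and the number of observables alone set how large
that model may have to be.

\begin{thebibliography}{99}

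\bibitem{Wolp14} D.~H. Wolpert, J.~A. Grochow, E.~Libby, and S.~DeDeo.
Optimal high-level descriptions of dynamical systems. arXiv:1409.7403, 2014.

\bibitem{Crut14} J.~P. Crutchfield, R.~G. James, S.~Marzen, and D.~P. Varn.
Understanding and designing complex systems: Response to ``A framework for
optimal high-level descriptions in science and engineering---preliminary
report''. arXiv preprint, December 2014.

\bibitem{Crut89} J.~P. Crutchfield and K.~Young. Inferring statistical
complexity. \emph{Phys. Rev. Lett.}, 63:105--108, 1989.

\bibitem{Shal01} C.~R. Shalizi and J.~P. Crutchfield. Computational mechanics:
Pattern and prediction, structure and simplicity. \emph{J. Stat. Phys.},
104:817--879, 2001.

\bibitem{Stil10} S.~Still, J.~P. Crutchfield, and C.~J. Ellison. Optimal causal
inference: Estimating stored information and approximating causal architecture.
\emph{Chaos}, 20:037111, 2010.

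\bibitem{Marz14} S.~Marzen and J.~P. Crutchfield. Circumventing the curse of
dimensionality in prediction: Causal rate-distortion for infinite-order Markov
processes. arXiv:1412.2859, 2014.

\bibitem{Marz17} S.~E. Marzen and J.~P. Crutchfield. Nearly maximally predictive
features and their dimensions. arXiv:1702.08565, 2017.

\bibitem{Shar18} V.~Sharan, S.~Kakade, P.~Liang, and G.~Valiant. Prediction with
a short memory. In \emph{Proc. 50th ACM Symposium on Theory of Computing}, 2018.

\bibitem{Keme60} J.~G. Kemeny and J.~L. Snell. \emph{Finite Markov Chains}.
Van Nostrand, 1960.

\bibitem{Simo61} H.~A. Simon and A.~Ando. Aggregation of variables in dynamic
systems. \emph{Econometrica}, 29:111--138, 1961.

\bibitem{Sari10} M.~Sarich, F.~No\'e, and C.~Sch\"utte. On the approximation
quality of Markov state models. \emph{Multiscale Model. Simul.}, 8:1154--1177,
2010.

\bibitem{Hild22} B.~Hilder and U.~Sharma. Quantitative coarse-graining of Markov
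chains. arXiv:2201.10256, 2022.

\bibitem{Azna26} M.~Aznagulov. How many states does an exact relaxation model
need? Sharp state complexity and geometric obstructions for reversible chains.
arXiv:2611.27406, 2026.

\bibitem{Forn25} M.~Fornace and M.~Lindsey. An approximation theory for Markov
chain compression. arXiv:2506.22918, 2025.

\bibitem{Frie99} A.~Frieze and R.~Kannan. Quick approximation to matrices and
applications. \emph{Combinatorica}, 19:175--220, 1999.

\bibitem{Aror98} S.~Arora. Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems. \emph{J. ACM}, 45:753--782,
1998.

\bibitem{Thom06} V.~Thom\'ee. \emph{Galerkin Finite Element Methods for
Parabolic Problems}. Springer, second edition, 2006.

\bibitem{Lyon88} T.~J. Lyons and W.~Zheng. A crossing estimate for the canonical
process on a Dirichlet space and a tightness result. \emph{Ast\'erisque},
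157--158:249--271, 1988.

\bibitem{Naor06} A.~Naor, Y.~Peres, O.~Schramm, and S.~Sheffield. Markov chains
in smooth Banach spaces and Gromov-hyperbolic metric spaces. \emph{Duke Math.
J.}, 134:165--197, 2006.

\bibitem{Mado49} W.~G. Madow. On the theory of systematic sampling, II.
\emph{Ann. Math. Statist.}, 20:333--354, 1949.

\bibitem{Berg70} T.~Berger. Information rates of Wiener processes. \emph{IEEE
Trans. Inf. Theory}, 16:134--139, 1970.

\bibitem{Rota62} G.-C. Rota. An ``Alternierende Verfahren'' for general positive
operators. \emph{Bull. Amer. Math. Soc.}, 68:95--102, 1962.

\bibitem{Li18} C.~T. Li and A.~El~Gamal. Strong functional representation lemma
and applications to coding theorems. \emph{IEEE Trans. Inf. Theory},
64:6967--6978, 2018.

\bibitem{Cove06} T.~M. Cover and J.~A. Thomas. \emph{Elements of Information
Theory}. Wiley, second edition, 2006.

\end{thebibliography}

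\end{document}
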